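\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bn}{\mathbf n}
\newcommand{\bz}{\mathbf z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Blowup-polynomials of graphs by counting minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choudhury and Khare proved that the distance determinant of a blowup
$G[\bn]$ of a connected graph is an exponential factor times a
multi-affine, real-stable polynomial in the sizes $n_v$. We obtain this
polynomial, with all of its coefficients, by counting: the monomial
$\prod_{v\in I}n_v$ is the number of ways to pick one copy of each vertex
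of $I$. No Schur complements, quotient matrices or density arguments are
involved, and stability follows from a single inner product. We also give
short proofs of their characterization of complete multipartite graphs,
and of the exchange axiom for their tree-blowup delta-matroid.

\medskip
\noindent\textbf{Keywords:} graph blowup, distance matrix, principal
minor, real-stability, delta-matroid
\end{abstract}

The study of determinants of distance matrices goes back to the formula
of Graham and Pollak for trees~\cite{GP}. Choudhury and Khare~\cite{CK}
found another family on which these determinants are well behaved, the
blowups of a fixed graph $G$. Their main result
\cite[Theorems 1.2 and 2.1]{CK} is this: \textit{once an explicit power of
$-2$ is removed, the distance determinant of the blowup is a multi-affine
polynomial in the numbers of copies, and this polynomial is real-stable.}

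The proofs of polynomiality known to us have two stages. The large
determinant is first compressed to one of order $|V(G)|$, and the small
determinant is then expanded to read off the coefficients. In
\cite{CK,CK-metric} the compression is done by Schur complements and
Zariski density; the later proof in~\cite{CK-multi} replaces density by a
perturbation argument. Standard tools make it quicker: one can use
Sylvester's identity $\det(\Id+XY)=\det(\Id+YX)$, or the eigenvectors of
twin vertices together with an equitable quotient matrix (see
\cite[Section 3.1]{HR}). Stability is deduced in \cite{CK,CK-multi} from
a theorem of Borcea and Br\"and\'en~\cite{BB}, by inverting each variable.

This note shows that the compression stage can be omitted. If one expands
the large determinant directly, its principal minors either vanish or are
repetitions of minors coming from $G$, and counting the repetitions gives
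the theorem. Stability then needs neither inversion nor any outside
result. The main result is proved in full in Theorems~\ref{Tpoly}
and~\ref{Tstable}. The rest of the note treats the two other theorems
of~\cite{CK}, whose proofs are deferred there to~\cite{CK-metric}.

\section{The blowup-polynomial, and its coefficients}

Throughout, $G=(V,E)$ is a finite simple connected graph with $k\geq2$
vertices, path metric $d$, and distance matrix $D_G=(d(v,w))_{v,w\in V}$.
(The nontrivial blowups of a single vertex are disconnected. If their
points are declared to be at distance $2$, then Theorems~\ref{Tpoly}
and~\ref{Tstable} hold for $k=1$ with the same proofs.)

\begin{defn}
For $\bn=(n_v)\in\Z_{>0}^V$, the \emph{blowup} $G[\bn]$ is obtained by
replacing each vertex $v$ with $n_v$ copies, two copies being joined
exactly when their originals are adjacent in $G$. Put
$M=(m_{vw}):=D_G+2\Id$, and $\bn^I:=\prod_{v\in I}n_v$ for $I\subseteq V$.
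\end{defn}

For a square matrix $A$ indexed by a set $U$, let $A_S$ denote its
principal submatrix on $S\subseteq U$, with $\det A_\emptyset=1$. The only
determinantal identity we need is the usual expansion of the
characteristic polynomial:
\begin{equation}\label{Eexpand}
\det(A+c\Id)=\sum_{S\subseteq U}c^{|U|-|S|}\det A_S .
\end{equation}
This is linearity in each row: the term for $S$ takes the rows in $S$ from
$A$, and the others from $c\Id$.

\begin{theorem}[{\cite[Theorem 1.2 and Proposition 1.5(1)]{CK}}]
\label{Tpoly}
For all $\bn\in\Z_{>0}^V$,
\begin{equation}\label{Epoly}
\det D_{G[\bn]}=(-2)^{\sum_v(n_v-1)}\,p_G(\bn),
\quad\text{where}\quad
p_G(\bn):=\sum_{I\subseteq V}(-2)^{k-|I|}\det(M_I)\,\bn^I .
\end{equation}
The polynomial $p_G$ has integer coefficients and is multi-affine, i.e.,
of degree at most one in each variable. Its terms of degree zero and one
are $(-2)^k$ and $-(-2)^k\sum_v n_v$.
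\end{theorem}

A polynomial is determined by its values on $\Z_{>0}^V$, so $p_G$ is the
\emph{blowup-polynomial} of~\cite{CK}.

\begin{proof}
Let $\pi$ send each vertex of $G[\bn]$ to its original. Copies of distinct
vertices $v,w$ are at distance $d(v,w)$, because walks project under $\pi$
and paths lift. Distinct copies of one vertex are at distance $2$, because
they are non-adjacent and share a neighbor. Hence the $(s,t)$ entry of
$A:=D_{G[\bn]}+2\Id$ is $m_{\pi(s)\pi(t)}$ for all $s,t$.

Apply~\eqref{Eexpand} to $A$ with $c=-2$. If $S$ contains two copies of
one vertex, then $A_S$ has two equal rows and contributes nothing.
Otherwise $S$ consists of one copy of each vertex in $I:=\pi(S)$, and
$\det A_S=\det M_I$. Each $I\subseteq V$ comes from exactly $\bn^I$ such
sets $S$. Therefore
\[
\det D_{G[\bn]}=\sum_{I\subseteq V}(-2)^{(\sum_v n_v)-|I|}\det(M_I)\,\bn^I,
\]
which is~\eqref{Epoly}. The other claims hold since $M$ has integer
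entries, $\det M_\emptyset=1$ and $\det M_{\{v\}}=2$.
\end{proof}

\begin{remark}
The vanishing of minors that contain two copies of a vertex is noted in
\cite[Proposition 3.2]{CK}. There it is used after $p_G$ has been
constructed, to locate zero coefficients; here it constructs $p_G$. The
grouping of terms also has a classical model: $(-2)^{-k}p_G(\bn)$ is
Fredholm's series~\cite{Fredholm} for the kernel $-M/2$, when each point
$v$ is given mass $n_v$.
\end{remark}

By~\eqref{Epoly}, the coefficient of $n_vn_w$ for $v\neq w$ is
$(-2)^{k-2}(4-d(v,w)^2)$. As in~\cite{CK}, it follows that $p_G$
determines $G$, and that a permutation of $V$ fixes $p_G$ if and only if
it is an isometry.

\section{Real-stability and its consequences}

Let $\HH$ be the open upper half-plane. A real polynomial is
\emph{real-stable} if it has no zero with all coordinates in $\HH$.

\begin{theorem}[{\cite[Theorem 2.1]{CK}}]\label{Tstable}
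The polynomial $p_G$ is real-stable. In particular, $p_G(t,\dots,t)$ has
only real roots.
\end{theorem}

\begin{proof}
Put $\Delta_\bz:=\diag(z_v)_{v\in V}$. The principal minors of
$M\Delta_\bz$ are $\det(M_I)\bz^I$, so~\eqref{Eexpand} gives
$p_G(\bz)=\det(M\Delta_\bz-2\Id)$. Let $\bz\in\HH^V$, and suppose
$M\Delta_\bz x=\lambda x$ with $x\neq0$. Taking the inner product with
$y:=\Delta_\bz x$ yields
\begin{equation}\label{Einner}
y^*My=\lambda\,\overline{\omega},\qquad\text{where }
\omega:=\sum_{v\in V}z_v|x_v|^2\in\HH .
\end{equation}
The left side is real, as $M$ is real symmetric. Thus $\lambda\neq2$, and
so $p_G(\bz)\neq0$. Finally, the real polynomial $p_G(t,\dots,t)$ has no
root in $\HH$, hence by conjugation no non-real root.
\end{proof}

Testing a kernel vector against a Hermitian form is the standard device
behind the stability of determinantal polynomials; compare
\cite[Proposition 2.4]{BB}. The saving here comes only from applying it
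to $M\Delta_\bz$ itself.

\begin{remark}
Both proofs also give the versions for a finite metric space $(V,d)$
\cite[Theorems B and C]{CK-metric}. There, distinct copies of $v$ are at
distance $a_v:=2\min_{w\neq v}d(v,w)$, and $M$ is the distance matrix plus
$\Delta_{\mathbf a}$. The power of $c$ in~\eqref{Eexpand} becomes
$\prod_{s\notin S}(-a_{\pi(s)})$, and the same count evaluates the distance
determinant of the blowup as
\[
\prod_{v}(-a_v)^{n_v-1}\sum_{I\subseteq V}\det(M_I)\,\bn^I
\prod_{v\notin I}(-a_v)
\;=\;\det(M\Delta_\bn-\Delta_{\mathbf a})\prod_v(-a_v)^{n_v-1}.
\]
The count uses neither division nor symmetry, so it is valid for arbitrary
$M$ and $\mathbf a$ over a commutative ring. For stability, a nonzero $x$
with $M\Delta_\bz x=\Delta_{\mathbf a}x$ and $\bz\in\HH^V$ would make
$y^*My=\sum_v a_v\overline{z_v}|x_v|^2$ non-real, since all $a_v>0$.
\end{remark}

\subsection{The characterization of complete multipartite graphs}

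Identity~\eqref{Einner} also governs the homogenization of $p_G$, which by
\eqref{Epoly} and~\eqref{Eexpand} is
\begin{equation}\label{Ehom}
\widetilde p_G(z_0,\bz):=(-z_0)^kp_G(-\bz/z_0)
=\sum_{I\subseteq V}(2z_0)^{k-|I|}\det(M_I)\,\bz^I
=\det(M\Delta_\bz+2z_0\Id).
\end{equation}

We recall two notions. A multi-affine polynomial is \emph{strongly
Rayleigh} if it is real-stable and its coefficients are non-negative with
sum $1$. A homogeneous polynomial of degree $k$ is \emph{strictly
Lorentzian} if all its coefficients are positive and each of its partial
derivatives of order $k-2$ has a nonsingular Hessian with exactly one
positive eigenvalue. Limits of such polynomials are called
\emph{Lorentzian}~\cite{BH}.\footnote{The wording in \cite[Theorem
2.3(2)]{CK} asks for nonsingular Hessians without passing to limits. This
cannot hold for $k\geq3$, because a derivative of $\widetilde p_G$ in $z_v$
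no longer involves $z_v$. We use the definition of~\cite{BH}, to which that
paper refers.}
For item~(2) below, and nowhere else, we quote \cite[Proposition 2.2]{BH}:
a homogeneous real-stable polynomial with non-negative coefficients is
Lorentzian.

\begin{theorem}[{\cite[Theorem 2.3]{CK}}]\label{Tlorentz}
These six conditions are equivalent:
\begin{enumerate}
\item[(1)] $\widetilde p_G$ is real-stable;
\item[(2)] $\widetilde p_G$ is Lorentzian;
\item[(3)] $\widetilde p_G$ has no negative coefficient;
\item[(4)] $(-1)^kp_G(-\mathbf 1)>0$, and $p_G(-\bz)/p_G(-\mathbf 1)$ is
strongly Rayleigh;
\item[(5)] $M$ is positive semidefinite;
\item[(6)] $G$ is complete multipartite.
\end{enumerate}
\end{theorem}

The equivalence of (5) and (6) is due to Lin, Hong, Wang and
Shu~\cite{LHWS}. We reprove it along the way.

\begin{proof}
$(3)\Rightarrow(6)$: By~\eqref{Ehom}, all principal minors of $M$ are
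non-negative. Those of order two equal $4-d(v,w)^2$, so no distance exceeds
$2$. If a third vertex were adjacent to neither end of some edge, the three
vertices would give the minor
\[
\det\begin{pmatrix}2&2&2\\2&2&1\\2&1&2\end{pmatrix}=-2 .
\]
Hence being equal or non-adjacent is an equivalence relation on $V$, which
is~(6).

$(6)\Rightarrow(5)\Rightarrow(3)$: Here $m_{vw}$ is $2$ within a part and
$1$ between parts. So for real $x$,
\[
x^TMx=\Big(\sum_{v\in V}x_v\Big)^2
+\sum_{\text{parts }P}\Big(\sum_{v\in P}x_v\Big)^2\geq0 .
\]
A positive semidefinite matrix has non-negative principal minors, so (5)
gives (3) by~\eqref{Ehom}.

$(5)\Rightarrow(1)$: At a zero of $\widetilde p_G$ in $\HH^{k+1}$,
identity~\eqref{Einner} holds with $\lambda=-2z_0$. Then
$z_0=-(y^*My)\,\omega/(2|\omega|^2)$ is a non-positive multiple of
$\omega$, contradicting $z_0\in\HH$.

$(1)\Rightarrow(5)$: If $M$ has an eigenvalue $-\mu<0$, then
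$\widetilde p_G(i\mu/2,i,\dots,i)=i^k\det(M+\mu\Id)=0$.

$(3)\Leftrightarrow(4)$: The polynomial
$f(\bz):=(-1)^kp_G(-\bz)=\widetilde p_G(1,\bz)$ has the same coefficients
as $\widetilde p_G$, and constant term $2^k$. It is real-stable by
Theorem~\ref{Tstable}, since $|f(\bz)|=|p_G(-\overline{\bz})|$ and
$z\mapsto-\overline z$ preserves $\HH$. Thus (4) says exactly that
$f(\mathbf 1)>0$ and $f/f(\mathbf 1)$ has no negative coefficient, and this
is equivalent to~(3).

Finally, (1) and (3) together imply (2) by the quoted result, and (2)
implies (3) by definition.
\end{proof}

\section{The exchange axiom for the tree-blowup delta-matroid}

A \emph{delta-matroid}~\cite{Bouchet1} on a finite set, in the convention
of~\cite{CK}, is a nonempty family of subsets, called \emph{feasible}, which
covers the set and has the following property. If $A,B$ are feasible and
$x$ lies in the symmetric difference $A\triangle B$, then
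$A\triangle\{x,y\}$ is feasible for some $y\in A\triangle B$, possibly
$y=x$.

By~\eqref{Epoly}, the monomials of $p_G$ correspond to the sets $I$ with
$\det M_I\neq0$, and these include all singletons. Bouchet~\cite{Bouchet2}
showed that the index sets of the nonsingular principal submatrices of a
symmetric matrix have the exchange property. This gives the first
delta-matroid of~\cite{CK}. The second is attached to a tree $T$, and needs
its own argument.

\begin{defn}
For a set $I$ of vertices of $T$, the \emph{Steiner tree} $T(I)$ is the
smallest subtree containing $I$; all its leaves lie in $I$. Two distinct
leaves of a tree are \emph{twins} if they have the same neighbor. Call $I$
\emph{feasible} if $T(I)$ has no twins.
\end{defn}

\begin{theorem}[{\cite[Theorem 3.4]{CK}}]\label{Ttree}
For every finite tree $T$, the feasible sets form a delta-matroid.
\end{theorem}

The original proof is in \cite[Section 4.4]{CK-metric}. The one below
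applies a single observation twice: to $A$, to see that $A\triangle\{x\}$
has at most one pair of twins, and to $B$, to find a vertex $y$ that
destroys this pair.

\begin{proof}
Sets with at most one element are feasible, so only the exchange property
needs proof. Let $A,B$ be feasible, let $x\in A\triangle B$, and put
$C:=A\triangle\{x\}$. If $C$ is feasible, take $y=x$. So assume that $T(C)$
has twins.

For a leaf $u$ of $T(C)$, let $R_u$ be the set of vertices of $T$ whose
nearest vertex in $T(C)$ is $u$. These branches are pairwise disjoint, and
$C\cap R_u=\{u\}$. We claim:
\begin{equation}\label{Ebranch}
\text{if $u,v$ are twins of $T(C)$ and $F$ is feasible, then
$F\triangle C$ meets $R_u\cup R_v$.}
\end{equation}
Indeed, otherwise $F\cap(R_u\cup R_v)=\{u,v\}$. Then $T(F)$ contains $u$,
$v$ and their common neighbor, but no further vertex of $R_u\cup R_v$. So
$u,v$ are twins of $T(F)$, a contradiction.

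Take $F=A$ in~\eqref{Ebranch}. Since $A\triangle C=\{x\}$, every pair of
twins of $T(C)$ includes the unique leaf $u$ with $x\in R_u$. If $\{u,v\}$
and $\{u,v'\}$ were two such pairs, then $\{v,v'\}$ would be a pair of twins
without $u$. Hence $T(C)$ has exactly one pair of twins $\{u,v\}$. Let $w$
be their common neighbor.

Now take $F=B$. We obtain $y\in R_u\cup R_v$ that lies in
$B\triangle C=(A\triangle B)\setminus\{x\}$, and it remains to check that
$A\triangle\{x,y\}=C\triangle\{y\}$ is feasible. The vertex $x$ plays no
further role, so by symmetry let $y\in R_u$.

If $y\neq u$, then $y\notin C$, and $T(C\cup\{y\})$ is $T(C)$ extended by
the path from $u$ to $y$. The leaf $u$ is replaced by the leaf $y$, whose
neighbor is adjacent to no other leaf. So no twins remain.

If $y=u$ and $w$ has degree at least three in $T(C)$, then deleting $u$
creates no new leaf. The resulting tree is $T(C\setminus\{u\})$, and it has
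no twins. If instead $w$ has degree two, then $T(C)$ is the path $u,w,v$,
and $C\setminus\{u\}\subseteq\{w,v\}$ is feasible.
\end{proof}

\end{document}
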